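\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{How Many Squares Does a Newton Polytope Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pythagoras number $\py(P)$ of a lattice polytope $P$ is the number of squares needed to write every sum of squares of real polynomials supported in $P$. Suppose that $P$ has $N\geq 2$ lattice points and that it takes $\lambda$ parallel lines to cover them. We show that the known bound $\py(P)\leq\lambda+1$ is an equality whenever $N\geq\lambda^3$, in any dimension. This classifies, for every $r$, the polytopes with Pythagoras number $r$ and sufficiently many lattice points. For all polytopes with an interior lattice point, we show that $\py(P)$ equals $\min\{\lambda,\sqrt N\}$ up to factors depending only on the dimension. The first result extends to all real varieties that fill a rational normal scroll. As an application, the Pythagoras numbers of the powers of an ample line bundle on a regular real surface are governed by its Seshadri constant.
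\end{abstract}

\maketitle

\section{Introduction}
A sum of squares usually has many representations, and it is a classical problem to find out how short they can be made. For a finite-dimensional space $V$ of real functions, the \emph{Pythagoras number} $\py(V)$ is the least $r$ such that every sum of squares of elements of $V$ is a sum of $r$ such squares. We write $\py(X)$ when $V$ is the space of linear forms on a real projective variety $X$. We write $\py(P)$ when $V$ is spanned by the monomials with exponents in a lattice polytope $P$.

Choi, Lam, and Reznick \cite{CLR} began the study of this number in terms of the Newton polytope. Two upper bounds are known. If $V^2$ denotes the span of all products of two elements of $V$, then
\begin{equation}\label{eq:count}
\binom{\py(V)+1}{2}\leq\dim V^2 ,
\end{equation}
see \cite{CLR} and \cite[Theorem 1.1]{BSSV}. Moreover, a subvariety of a real rational normal scroll of dimension $m$ has Pythagoras number at most $m+1$ \cite{BPSV,BSSV}. Let $N(P)$ be the number of lattice points of $P$, and let $\lambda(P)$ be the least number of parallel lines that cover them. The second bound gives
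\begin{equation}\label{eq:lines}
\py(P)\leq\lambda(P)+1 .
\end{equation}

The problem is to decide when these bounds are sharp. Blekherman, Sinn, Smith, and Velasco \cite{BSSV} proved equality in \eqref{eq:lines} for tall prisms. They also classified the varieties with $\py(X)=\dim X+1$, and the arithmetically Cohen--Macaulay varieties with $\py(X)=\dim X+2$. For ternary forms of degree $2d$, Scheiderer \cite{Sch} showed that the Pythagoras number is $d+1$ or $d+2$, and Zhu et al.\ \cite{ZCWZN} recently showed that it is $d+1$ for $d\geq2$. So \eqref{eq:lines} can be strict.

Our first main result is that \eqref{eq:lines} is an equality for every polytope with enough lattice points, whatever its shape or dimension.

\begin{theorem}\label{thm:exact}
Let $P$ be a lattice polytope of positive dimension.
\begin{enumerate}
\item If $N(P)\geq\lambda(P)^3$, then $\py(P)=\lambda(P)+1$.
\item Let $r\geq2$ and suppose $N(P)>(r^2-r)^{r-1}$. Then $\py(P)=r$ if and only if $\lambda(P)=r-1$.
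\item If $P$ is a polygon of lattice width $w$ and Euclidean area at least $6w^2$, then $\py(P)=w+2$.
\end{enumerate}
\end{theorem}

Our second main result is that the better of the two bounds has the right order of magnitude.

\begin{theorem}\label{thm:order}
For every $n$ there are constants $c_n,C_n>0$ such that every lattice polytope $P\subset\RR^n$ with an interior lattice point satisfies
\[
c_n\min\bigl\{\lambda(P),\sqrt{N(P)}\bigr\}\leq\py(P)\leq C_n\min\bigl\{\lambda(P),\sqrt{N(P)}\bigr\}.
\]
\end{theorem}

Both are proved in Section~\ref{sec:toric}. They do not give a formula for every polytope. In particular, the exact value remains open in general when $N(P)<\lambda(P)^3$.

\subsection{Applications}
The torus action is not needed for the exact results. In Section~\ref{sec:scrolls} we show that a variety in $\PP^{N-1}$ which fills a scroll of dimension $m$ has Pythagoras number $m+1$ once $N\geq m^3$.

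In Section~\ref{ssec:surfaces} we consider a smooth real surface $X$ with $H^1(X,\mathcal O_X)=0$ and an ample line bundle $L$. Let $\eps$ be the Seshadri constant of $L$ at a very general point. If $2\eps^2<L^2$, we compute the Pythagoras number of $kL$ exactly for all large $k$. Otherwise, it lies asymptotically between $\eps k$ and $2\sqrt2\,\eps k$.

In Section~\ref{ssec:strand} we record that our exact results also determine the length of the linear strand of the minimal free resolution.

\subsection{Lower bounds from real base points}
Real zeros of a sum of squares are zeros of every summand. If enough zeros are prescribed, then the remaining functions satisfy no quadratic relation, and the Gram matrix is unique. This is Scheiderer's method \cite{Sch}. It was formalized as \emph{quadratic persistence} in \cite{BSSV}, where it was also applied to toric varieties.

The difficulty is to show that no quadratic relation survives. We first degenerate $V$ to the span of the monomials in a Young diagram. Degenerations of this kind are familiar from Okounkov bodies and Seshadri constants, see for instance \cite{Ito}. We then take the diagram apart one vertex at a time and count the pairwise sums that are lost. The main step is Lemma~\ref{lem:rows}(3), which shows that one long row makes up for all the short ones.

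\section{Linear series without quadratic relations}\label{sec:rho}
Let $V$ be an $N$-dimensional space of real analytic functions on a connected open set $\Omega\subset\RR^d$. This covers every non-degenerate irreducible real variety $X\subset\PP^{N-1}$ with a smooth real point: dehomogenize the linear forms and use a chart at that point. Quadratic identities on the chart hold on all of $X$, because the chart is Zariski dense.

\begin{definition}
An $s$-tuple of points of $\Omega$ is \emph{free} for $V$ if the subspace $U\subset V$ of functions vanishing at these points has dimension $N-s$ and the multiplication map $\Sym^2U\to V^2$ is injective. We let $\rho(V)$ be the largest value of $N-s$ over all free tuples.
\end{definition}

If one $s$-tuple is free, then the free $s$-tuples contain a dense open subset of $\Omega^s$. Indeed, Cramer's rule gives a basis of $U$ that depends analytically on the points, and freeness follows from the non-vanishing of two minors. So $\rho(V)$ does not change when $\Omega$ is shrunk. Adding general points to a free tuple shows that there is a free $(N-r)$-tuple for every $0\leq r\leq\rho(V)$.

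For a variety $X$, the number $N-\rho(V)$ is the quadratic persistence $\qp(X)$ of \cite{BSSV}. The next lemma is \cite[Theorem 1.3]{BSSV}, and we include its short proof.

\begin{lemma}\label{lem:lower}
We have $\py(V)\geq\rho(V)$.
\end{lemma}

\begin{proof}
Let $U$ come from a free tuple, and let $u_1,\dots,u_r$ be a basis of $U$. If $\sum u_i^2=\sum g_j^2$ with $g_j\in V$, then every $g_j$ vanishes at the tuple and so lies in $U$. By freeness, the identity holds in $\Sym^2U$. Its left side has rank $r$, so there are at least $r$ of the $g_j$.
\end{proof}

\begin{lemma}\label{lem:semi}
The following statements hold.
\begin{enumerate}
\item Let $\phi\colon\Omega'\to\Omega$ be analytic and suppose that $\phi^*$ is injective on $V$. Then $\rho(V)\geq\rho(\phi^*V)$.
\item Let $V_\tau$ be spaces of analytic functions on $\Omega$ with bases that converge pointwise to a basis of $V$ as $\tau\to0$. Then $\rho(V_\tau)\geq\rho(V)$ for small $\tau$.
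\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of a free tuple for $\phi^*V$ is free for $V$, because quadratic relations pull back.

(2) Fix a free tuple for $V$. For small $\tau$ it imposes independent conditions on $V_\tau$, and the kernels $U_\tau$ have bases converging to a basis of $U$. The pairwise products of the latter basis are linearly independent. This is witnessed by their values at finitely many points, so it persists for small $\tau$.
\end{proof}

\section{Taking a Young diagram apart}\label{sec:young}
For a finite set $A\subset\ZZ^n$, let $V_A$ be the span of the monomials $x^a$ with $a\in A$, viewed as functions on the positive orthant. We write $\rho(A)=\rho(V_A)$.

\subsection{Removing a vertex}
Let $v$ be a vertex of $\conv(A)$ and put $A'=A\setminus\{v\}$. The set
\[
E(A,v)=\{a\in A' : v+a\notin A'+A'\}
\]
records the sums that are lost when $v$ is removed.

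\begin{lemma}\label{lem:vertex}
We have $\rho(A)\geq\rho(A')$ and $\rho(A)\geq\min\{\rho(A'),|E(A,v)|\}+1$.
\end{lemma}

\begin{proof}
Take a free tuple for $V_{A'}$, with kernel $U'$. Choose $\omega\in\RR^n$ so that $v$ is the unique maximizer of $\langle\omega,\cdot\rangle$ on $A$. Let $\tau\to0$. Evaluation at $(\tau^{-\omega_1},\dots,\tau^{-\omega_n})$, multiplied by $\tau^{\langle\omega,v\rangle}$, tends to the functional on $V_A$ that extracts the coefficient of $x^v$. This functional and the evaluations at the tuple are independent, and their common kernel is $U'$. Injectivity of multiplication is an open condition on the kernel. So for small $\tau$ the enlarged tuple is free for $V_A$, which proves the first inequality.

Now let $E=E(A,v)$, let $r=\min\{\rho(A'),|E|\}$, and let $s=|A'|-r$. Choose $s$ general points. They are free for $V_{A'}$, with a kernel $U'$ of dimension $r$. Since $|A'\setminus E|\leq s$, no nonzero element of $V_{A'\setminus E}$ vanishes at all of them.

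The points impose independent conditions on $V_{A'}$, so their kernel in $V_A$ is $U'\oplus\RR g$ for some $g\in x^v+V_{A'}$. A quadratic relation on this space has the form
\[
c\,g^2+g\,u+Q=0,\qquad c\in\RR,\quad u\in U',\quad Q\in\Sym^2U'.
\]
Because $v$ is a vertex, the coefficient of $x^{2v}$ on the left is $c$. Hence $c=0$, and it follows that $x^vu\in V_{A'+A'}$. So $u$ involves no monomial from $E$, which forces $u=0$. Finally, $Q=0$ by freeness. We conclude that $\rho(A)\geq r+1$.
\end{proof}

\subsection{Removing a row}
For integers $l_1\geq\dots\geq l_m\geq1$, we write $\rho(l_1,\dots,l_m)$ for the value of $\rho$ on the Young diagram
\[
\{(i,j)\in\ZZ^2 : 1\leq j\leq m,\ 0\leq i<l_j\}.
\]
Translating a set of exponents does not change $\rho$. A single point has $\rho=1$, so Lemma~\ref{lem:vertex} gives $\rho(l_1)\geq2$ for $l_1\geq2$.

\begin{lemma}\label{lem:rows}
For $m\geq2$, the following statements hold.
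\begin{enumerate}
\item $\rho(l_1,\dots,l_m)\geq\rho(l_1,\dots,l_{m-1},1)\geq\rho(l_1,\dots,l_{m-1})$.
\item $\rho(l_1,\dots,l_m)\geq\min\{\rho(l_2,\dots,l_m),\,l_2\}+1$.
\item $\rho(l_1,\dots,l_m)\geq\min\{\rho(l_1,\dots,l_{m-1}),\,l_1/(m-1)\}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rightmost point of the first or of the last row of a finite planar set is a vertex of its convex hull. So we can shorten either of these rows without increasing $\rho$. This proves (1).

(2) Shorten the first row to the point $v=(0,1)$. The sum of $v$ and a point of the second row has second coordinate $3$. The sum of two points other than $v$ has second coordinate at least $4$. So the second row is contained in the set $E$ of Lemma~\ref{lem:vertex}, and the claim follows.

(3) Shorten the last row to the point $v=(0,m)$, and let $E$ be the corresponding set. By Lemma~\ref{lem:vertex}, it suffices to show that $l_1\leq(m-1)|E|$. For $1\leq d\leq m-1$, put $h_d=l_{m-d}$, and let $e_d$ be the number of points of $E$ in row $m-d$.

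If a point $(i,m-d)$ of the diagram is not in $E$, then
\[
(i,2m-d)=(i',m-a)+(i'',m-b)
\]
with $a,b\geq1$, $a+b=d$, $i'<h_a$, and $i''<h_b$. Therefore $h_1=e_1$, and
\[
h_d\leq e_d+\max_{a+b=d}\,(h_a+h_b)\qquad\text{for }d\geq2 .
\]
By induction on $d$, we get $h_d\leq d\,(e_1+\dots+e_d)$. The case $d=m-1$ is the required inequality.
\end{proof}

\begin{definition}
A partition $(l_1,\dots,l_m)$ is \emph{long} if there is an integer $k$ with $1\leq k\leq m$ such that
\[
l_{m+1-k}\geq\max\{2,k(k-1)\}\qquad\text{and}\qquad l_j\geq m+2-j\quad\text{for }2\leq j\leq m+1-k .
\]
\end{definition}

For $k=m$, the only condition is $l_1\geq\max\{2,m(m-1)\}$.

\begin{proposition}\label{prop:young}
Let $(l_1,\dots,l_m)$ be a partition.
\begin{enumerate}
\item If $r\leq m$ and $l_j\geq r+1-j$ for $1\leq j\leq r$, then $\rho(l_1,\dots,l_m)\geq r$.
\item If the partition is long, then $\rho(l_1,\dots,l_m)\geq m+1$.
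\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:rows}(1), we may assume $m=r$. Lemma~\ref{lem:rows}(2) and descending induction on $j$ give $\rho(l_j,\dots,l_r)\geq r+1-j$.

(2) Put $j_0=m+1-k$. Row $j_0$ alone has $\rho\geq2$. Append the rows $j_0+1,\dots,m$ one at a time. When the diagram has $i$ rows with $2\leq i\leq k$, we have $l_{j_0}/(i-1)\geq i$, so Lemma~\ref{lem:rows}(3) gives $\rho\geq i+1$. Hence $\rho(l_{j_0},\dots,l_m)\geq k+1=m+2-j_0$. Now prepend the rows $j_0-1,\dots,1$. Lemma~\ref{lem:rows}(2) gives $\rho(l_j,\dots,l_m)\geq m+2-j$ at every step.
\end{proof}

\section{Varieties that fill a scroll}\label{sec:scrolls}
We now show that the Young diagram of a scroll is a limit of every space of functions that fills it.

\begin{proposition}\label{prop:scroll}
Suppose that $V$ has a basis
\[
x^if_j\qquad(1\leq j\leq m,\ 0\leq i<l_j),
\]
where $l_1\geq\dots\geq l_m\geq1$ and $x,f_1,\dots,f_m$ are analytic. Suppose that there is a point with $dx\neq0$ such that $f_1,\dots,f_m$ are linearly independent on the germ of the level set of $x$ at this point. Then
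\[
\rho(l_1,\dots,l_m)\leq\rho(V)\leq\py(V)\leq m+1 .
\]
If $(l_1,\dots,l_m)$ is long, then equality holds throughout.
\end{proposition}

\begin{proof}
The monomials $x^iy_j$ parametrize a rational normal scroll of dimension at most $m$, possibly a cone or a linear space. Its Pythagoras number is at most $m+1$ by \cite{BPSV} or \cite[Theorem 1.1]{BSSV}. Substituting $y_j=f_j$ gives the last inequality. The middle one is Lemma~\ref{lem:lower}, and the final assertion follows from Proposition~\ref{prop:young}(2). It remains to prove the first inequality.

We may assume that $\Omega$ is a coordinate box around the given point and that $x$ is its first coordinate. Subtracting a constant from $x$ does not change $V$, so let the level set be $\{x=0\}$. Choose $m$ points on it at which the $f_j$ have an invertible matrix of values. A polynomial path in the level set that passes close enough to these points is an arc on which the $f_j$ are still independent. By Lemma~\ref{lem:semi}(1), we may restrict to the product of the $x$-interval and this arc. The restriction is injective on $V$, because the $f_j$ are also independent on the nearby slices. So we may assume that $\Omega\subset\RR^2$, with coordinates $(x,y)$.

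For each $j$, the Wronskian of $f_1(0,y),\dots,f_j(0,y)$ is a nonzero analytic function. Translate $y$ so that none of these Wronskians vanishes at $0$. Since the $l_j$ are decreasing, we may add constant multiples of $f_1,\dots,f_{j-1}$ to $f_j$ without changing $V$. After doing so and scaling, we have
\[
f_j(0,y)=y^{j-1}+O(y^j).
\]
Substitute $(x,y)=(\tau^mX,\tau Y)$. As $\tau\to0$, we get
\[
\tau^{-mi-j+1}\,x^if_j\longrightarrow X^iY^{j-1}
\]
uniformly on bounded sets. The two parts of Lemma~\ref{lem:semi} now give $\rho(V)\geq\rho(l_1,\dots,l_m)$.
\end{proof}

\begin{definition}
Let $X\subset\PP^{N-1}$ be a non-degenerate irreducible real variety with a smooth real point. We say that $X$ \emph{fills a scroll} of type $(l_1,\dots,l_m)$ if, in suitable real coordinates, it is embedded by rational functions $x^if_j$ with $0\leq i<l_j$, where $x$ is non-constant, and the general fiber of $x$ is irreducible over $\CC$ and spans a $\PP^{m-1}$.
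\end{definition}

\begin{theorem}\label{thm:scroll}
If $X\subset\PP^{N-1}$ fills a scroll of long type $(l_1,\dots,l_m)$, then $\py(X)=m+1$. This holds in particular if $m\geq2$ and $N\geq m^3$.
\end{theorem}

\begin{proof}
Choose a general smooth real point of $X$. It is a smooth point of its fiber, so the real germ of the fiber is Zariski dense in the fiber. Hence the $f_j$ are independent on this germ, and Proposition~\ref{prop:scroll} applies. If $N\geq m^3$, then $l_1\geq N/m\geq m^2$, so the type is long.
\end{proof}

\section{Sharpness of the bounds for Newton polytopes}\label{sec:toric}
Monomial spaces degenerate to many different Young diagrams, one for each way of slicing the exponents.

\begin{lemma}\label{lem:slices}
Let $A\subset\ZZ^n$ be finite and let $b\colon\RR^n\to\RR$ be linear. If the nonempty fibers of $b$ on $A$ have sizes $l_1\geq\dots\geq l_m$, then $\rho(A)\geq\rho(l_1,\dots,l_m)$.
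\end{lemma}

\begin{proof}
Choose a linear form $a$ that is injective on $A$. Restricting to a two-parameter subgroup of the positive orthant turns the monomial with exponent $p$ into $e^{a(p)x+b(p)y}$, and these functions are independent. Replace $x$ by $\tau x$ and let $\tau\to0$. Divided differences show that the span of $l$ distinct exponentials $e^{a\tau x}$ has a basis converging to $1,x,\dots,x^{l-1}$. So the limit space has the basis $x^ie^{b_jy}$ with $0\leq i<l_j$, where $b_1,\dots,b_m$ are the values of $b$ on $A$. Now apply Lemma~\ref{lem:semi} and Proposition~\ref{prop:scroll}.
\end{proof}

The form $b$ may have irrational coefficients, so its kernel on $\ZZ^n$ can be any saturated sublattice. In particular, the lemma applies to the slicing of $A$ by parallel lattice lines.

\subsection{Exact values}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(1) Cover the lattice points of $P$ by $\lambda=\lambda(P)$ parallel lines. One of them contains at least $\max\{2,\lambda^2\}$ of the points. So the resulting partition is long, and Lemma~\ref{lem:slices} and Proposition~\ref{prop:young}(2) give $\py(P)\geq\lambda+1$. Equality follows from \eqref{eq:lines}.

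(2) Each of the two conditions implies $\py(P)\leq r$. So it suffices to show that $\py(P)\leq r$ implies $\py(P)=\lambda(P)+1$.

We have $\py(P)\geq\dim P+1$ by \cite[Theorem 1.3]{BSSV}, and hence $N(P)>(r^2-r)^{\dim P}$. So two lattice points of $P$ are congruent modulo $r^2-r$, and the segment between them contains more than $r^2-r$ lattice points. Slice the lattice points of $P$ by lines parallel to this segment, and let $(l_1,\dots,l_m)$ be the resulting partition. For $k=\min\{m,r\}$, the partition $(l_1,\dots,l_k)$ is long. Lemma~\ref{lem:rows}(1) then gives $\py(P)\geq k+1$. This forces $k<r$, so $k=m$ and $\py(P)\geq m+1\geq\lambda(P)+1$.

(3) We may assume that $P\subset\RR\times[0,w]$. The bound \eqref{eq:lines} gives $\py(P)\leq w+2$. If $w=1$, then the two rows of $P$ form a long partition, so assume $w\geq2$.

The length of the horizontal chord of $P$ at height $y$ is a concave function of $y\in[0,w]$. Its maximum $c$ is at least $6w$ by the assumption on the area. Say that it is attained at height $a$. By concavity, every chord at an integer height strictly between $0$ and $w$ has length at least $6$. So all $m=w+1$ rows contain lattice points.

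Let $3\leq\kappa\leq m$ and put $s=6(\kappa-2)$, so that $s<c$. By concavity, a chord of length less than $s$ lies at a height with $y<as/c$ or $w-y<(w-a)s/c$. The number of such integer heights is less than
\[
\frac{ws}{c}+2\leq\kappa .
\]
Hence the $\kappa$-th smallest row has at least $6(\kappa-2)$ lattice points. In other words, $l_{m+1-\kappa}\geq6(\kappa-2)\geq\kappa+1$. In particular $l_{m-2}\geq6$, so the partition is long with $k=3$. Therefore $\py(P)\geq w+2$.
\end{proof}

\begin{remark}
The hypothesis in part (3) has the right order. For $w\geq2$, the triangle $\conv\{(0,0),(w,0),(0,w)\}$ has lattice width $w$ and area $w^2/2$, and its Pythagoras number is $w+1$ by \cite{ZCWZN}.
\end{remark}

\subsection{The order of magnitude}
We first treat boxes, for which we choose the slicing so that the diagram contains a large square.

\begin{lemma}\label{lem:box}
Let $Q=\prod_{i=1}^n\{0,\dots,a_i-1\}$ with $a_1\geq\dots\geq a_n\geq1$, and let $M=|Q|$. There are an integer $r\geq\frac14\min\{M/a_1,\sqrt M\}$ and a linear form that has $r$ fibers of size at least $r$ on $Q$.
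\end{lemma}

\begin{proof}
Put $T=\sqrt M$. If $a_1\geq T$, take the $M/a_1$ lines in the first coordinate direction.

Otherwise, let $I\subset\{1,\dots,n\}$ be maximal with $p:=\prod_{i\in I}a_i\leq T$. The remaining $a_i$ have product $M/p\geq T>a_1$. So there are two distinct indices $j,j'\notin I$, and both $a_j$ and $a_{j'}$ exceed $T/p$ by maximality. Put
\[
q=\Bigl\lceil\frac{T}{2p}\Bigr\rceil,\qquad K=\Bigl\lfloor\frac{a_{j'}}{q}\Bigr\rfloor .
\]
Then $T/2\leq pq\leq T$, and $q\leq\lceil a_j/2\rceil$, and $K\geq a_{j'}/(2q)$.

Choose a linear form whose kernel on $\ZZ^n$ is generated by $e_j+Ke_{j'}$ and the $e_i$ with $i\in I$. Consider the points $z\in Q$ with $z_i=0$ for $i\in I$, with $z_j\leq a_j-q$, and with $z_{j'}<K$. They lie in distinct fibers, and each of these fibers contains at least $pq\geq T/2$ points of $Q$. Their number is
\[
(a_j-q+1)\,K\,\frac{M}{p\,a_ja_{j'}}\geq\frac{M}{4pq}\geq\frac T4 .
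\]
So we can take $r=\lceil T/4\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
All constants in this proof depend only on $n$. We use two results from the geometry of numbers.

By Pikhurko \cite{Pik}, the polytope $P$ has an interior lattice point $o$ with $o-P\subset\sigma(P-o)$ for a constant $\sigma$. Hence the symmetric convex body $B=(P-P)/(1+\sigma)$ satisfies $o+B\subset P$.

By the discrete John theorem \cite[Lemma 3.36]{TV}, there are linearly independent vectors $w_1,\dots,w_n\in\ZZ^n$ and a progression $Q=\{\sum t_iw_i : t_i\in\ZZ,\ |t_i|<T_i\}$ such that
\[
(\delta B)\cap\ZZ^n\subset Q\subset B\cap\ZZ^n
\]
for a constant $\delta>0$. Let $M=|Q|$, and let $a_1$ be the number of points on a longest side of $Q$.

Put $A=P\cap\ZZ^n$. Both $A$ and $A+A$ lie in translates of a constant multiple of $B$. So each is covered by at most $C$ translates of $\frac\delta2B$, for a constant $C$. Two lattice points in one such translate differ by an element of $Q$. Hence $A$ and $A+A$ are each covered by $C$ translates of $Q$, and we get
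\[
M\leq N(P)\leq CM,\qquad|A+A|\leq CM,\qquad\lambda(P)\leq CM/a_1 .
\]

The upper bound now follows from \eqref{eq:count} and \eqref{eq:lines}. For the lower bound, apply Lemma~\ref{lem:box} in the basis $w_1,\dots,w_n$. Since $o+Q\subset A$, the resulting linear form has $r$ fibers of size at least $r$ on $A$. Lemma~\ref{lem:slices} and Proposition~\ref{prop:young}(1) give
\[
\py(P)\geq r\geq\frac1{4C}\min\bigl\{\lambda(P),\sqrt{N(P)}\bigr\}.\qedhere
\]
\end{proof}

\begin{remark}
The interior point cannot be dispensed with. Let $P$ be the convex hull of the segments $[0,l-1]e_1$ and $e_3+[0,l-1]e_2$ in $\RR^3$, so that $N(P)=2l$. Slicing parallel to $e_1$ gives the partition $(l,1,\dots,1)$ with $l+1$ rows. Each time the last row of such a hook is removed, the set $E$ has at least $l$ elements. So Lemma~\ref{lem:vertex} gives $\py(P)\geq l+1$, which is much larger than $\sqrt{N(P)}$.
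\end{remark}

\section{Applications}
We now apply the results above to polarized surfaces and to free resolutions.

\subsection{Surfaces and Seshadri constants}\label{ssec:surfaces}
Let $X$ be a smooth projective geometrically connected real surface with $X(\RR)\neq\emptyset$, and let $L$ be an ample line bundle on $X$. We write $\py(kL)$ for the Pythagoras number of $H^0(X,kL)$.

\begin{theorem}\label{thm:fibered}
Let $\pi\colon X\to\PP^1$ be a non-constant real morphism whose general fiber $F$ is geometrically connected of genus $g$. If $L^2>2(L\cdot F)^2$, then
\[
\py(kL)=k\,(L\cdot F)+2-g\qquad\text{for all large }k .
\]
\end{theorem}

\begin{proof}
Put $d=L\cdot F$. For large $k$ we have $\pi_*(kL)=\bigoplus_{j=1}^m\mathcal O(a_j)$ with $a_1\geq\dots\geq a_m$ and $m=kd+1-g$. For every fixed $e$, Serre vanishing gives $H^1(X,kL-eF)=0$ for large $k$. So $a_m\to\infty$ with $k$. Thus $X$, embedded by $kL$, fills a scroll of type $(a_1+1,\dots,a_m+1)$.

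The number $n_i=|\{j : a_j\geq i\}|$ is the rank of the restriction of $H^0(X,kL-iF)$ to a general fiber. We claim that $n_i\geq m+1-i$ for $1\leq i\leq m$. This gives $a_j+1\geq m+2-j$ for all $j$, so the type is long and Theorem~\ref{thm:scroll} applies.

For rational $b$ slightly larger than $d$, the class $L-bF$ has positive square and positive degree on $F$, so it is big. Hence there are positive integers $p,q$ with $p>qd$ and a nonzero section $s\in H^0(X,qL-pF)$.

Given $i$, put $t=\lfloor(i-1)/p\rfloor$. Since $i-1\leq kd$, we have $k-tq\geq(1-qd/p)k$. So for large $k$, uniformly in $i$, the space $H^0(X,(k-tq)L-pF)$ restricts to a general fiber with rank $m-tqd$. Multiplying it by $s^t$ gives
\[
n_i\geq n_{(t+1)p}\geq m-tqd\geq m-(i-1),
\]
which proves the claim.
\end{proof}

\begin{lemma}\label{lem:jets}
If a space $V$ of analytic functions of two variables surjects onto the $s$-jets at a point, then $\rho(V)\geq s+1$.
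\end{lemma}

\begin{proof}
Give local coordinates the weights $1$ and $\theta$, where $\theta>1$ is irrational and $s\theta<s+1$. Choose a basis of $V$ whose terms of lowest weight are distinct monomials, and let $A$ be the set of their exponents. Rescaling by these weights and applying Lemma~\ref{lem:semi} gives $\rho(V)\geq\rho(A)$.

By hypothesis, $A$ contains all exponents of degree at most $s$. Its other elements have larger weight. Remove them in order of decreasing weight, so that each is a vertex when it is removed. We obtain $\rho(A)\geq\rho(s+1,s,\dots,1)$, which is at least $s+1$ by Proposition~\ref{prop:young}(1).
\end{proof}

Let $\eps$ be the Seshadri constant of $L$ at a very general point of $X_\CC$. We use two known facts.
\begin{itemize}
\item If $s_k$ is the largest order of jets separated by $kL$ at such a point, then $s_k/k\to\eps$. This is due to Demailly, see \cite[Theorem 5.1.17]{Laz}.
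\item If $\eps^2<\frac34L^2$, then there is a morphism from $X_\CC$ onto a smooth curve whose general fiber $F$ is irreducible and satisfies $L\cdot F=\eps$, see \cite{HK,SS}.
\end{itemize}

\begin{theorem}
Suppose that $H^1(X,\mathcal O_X)=0$.
\begin{enumerate}
\item If $2\eps^2<L^2$, then $\py(kL)=k\eps+2-g$ for all large $k$, where $g$ is the genus of the fiber $F$ above.
\item If $2\eps^2\geq L^2$, then
\[
\eps\leq\liminf_{k\to\infty}\frac{\py(kL)}k\leq\limsup_{k\to\infty}\frac{\py(kL)}k\leq2\sqrt2\,\eps .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\overline F$ be a general fiber of the complex conjugate fibration. If $F\cdot\overline F\geq1$, then the Hodge index theorem gives
\[
2L^2\leq L^2\,(F+\overline F)^2\leq\bigl(L\cdot(F+\overline F)\bigr)^2=4\eps^2,
\]
a contradiction. So the two fibrations have the same fibers, and the fibration is defined over $\RR$. Its base has genus $0$ because $H^1(X,\mathcal O_X)=0$, and it has a real point because $X$ does. Hence the base is $\PP^1$, and Theorem~\ref{thm:fibered} applies.

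(2) The surface $X(\RR)$ is not covered by countably many curves, so it contains very general points. The lower bound then follows from Lemma~\ref{lem:jets}. We have $h^0(X,2kL)=2k^2L^2+O(k)$, so \eqref{eq:count} bounds the upper limit by $2\sqrt{L^2}\leq2\sqrt2\,\eps$.
\end{proof}

\subsection{The linear strand}\label{ssec:strand}
Let $\ell(X)$ be the length of the linear strand of the minimal free resolution of $X$. For a non-degenerate irreducible variety, we have $\ell(X)\leq\qp(X)$ by \cite[Theorem 1.2]{BSSV}. That paper uses this inequality to compute $\ell(X)$ for tall prisms, and the same deduction applies here.

\begin{corollary}
If $X\subset\PP^{N-1}$ fills a scroll of long type $(l_1,\dots,l_m)$, then
\[
\ell(X)=\qp(X)=N-m-1=N-\py(X).
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:scroll} gives $\qp(X)\leq N-m-1$. The scroll has codimension $N-m-1$, and it is resolved by an Eagon--Northcott complex of this length. Since $X$ is non-degenerate, the linear strand of the scroll embeds in that of $X$ \cite[Chapter 8]{Eis}. So $\ell(X)\geq N-m-1$. The last equality is Theorem~\ref{thm:scroll}.
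\end{proof}

\end{document}
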